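\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\MSb}{\overline{\rm MS}}
\newcommand{\Li}{{\rm Li}}

\title{Constraints on heavy scalar singlet dark matter at two loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Away from the Higgs resonance, direct searches have pushed thermal scalar singlet dark matter to masses of tens of TeV, where the portal coupling is so large that loop corrections decide what is excluded. Here we calculate the relation between the annihilation and nucleon scattering rates at next-to-next-to-leading order in the portal coupling. We also include the one-loop standard model corrections and resum their logarithms. The LZ bound on the real singlet mass, previously 22--24 TeV depending on the renormalization scheme, becomes 19.9--20.4 TeV in the same three schemes. A singlet self-coupling at the limit of vacuum stability lowers it by at most 1 TeV. If the Higgs quartic is required to run perturbatively, the allowed window ends near 31 TeV, and a gain of about two in direct detection sensitivity would cover all of it.
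\end{abstract}

\section{Introduction}

A model of dark matter (DM) is best tested when a single coupling controls several observables. In the scalar singlet model \cite{SZ,Cline}, the Higgs portal coupling $\lambda$ sets both the annihilation rate in the early universe and the scattering rate on nuclei. Combining the two constrains the singlet mass $M_S$, and the constraint is only as accurate as the predicted ratio of the rates.

Global fits (\textit{e.g.}~\cite{Cornell,GAMBIT17,GAMBIT18}) leave two allowed regions. One lies at $M_S\simeq m_h/2$ and has been studied with the full phase-space Boltzmann equation \cite{Binder,DiMauro,Arcadi}. The other lies at high mass. Its lower edge was near 1 TeV in the 2016 GAMBIT scan \cite{Cornell}, and the LZ limit \cite{LZ} has moved it to 31 TeV at leading order (LO), where $\lambda\simeq10$. The most accurate treatment we know of, and our starting point, is that of Escudero Abenza and Hambye \cite{EH}. At next-to-leading order (NLO) in the scalar couplings they find a bound of 22--24 TeV, which they round down to 20 TeV, and a perturbative window reaching 40--50 TeV. We extend their calculation to next-to-next-to-leading order (NNLO) and add the standard model (SM) corrections, which turn out to be almost as large as the NLO term.

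Below we first describe how the calculation factorizes, and then derive the portal and SM corrections in turn. We then apply them to the parameter space of the model. The calculation is analytic, and we perform no new scan.

\section{Calculation Structure}

We take $n$ real singlets $S_i$ of pole mass $M_S\gg m_h$, with interactions
\begin{equation}
{\cal L}\supset-\frac{\lambda}{2}S^2H^\dagger H-\frac{\lambda_S}{4!}(S^2)^2,\qquad
S^2=\sum_{i=1}^nS_i^2,\qquad H^\dagger H=\frac12\sum_{b=1}^4\phi_b^2 .
\end{equation}
The real singlet has $n=1$ and the complex singlet $n=2$. Couplings are $\MSb$ parameters at $\mu=M_S$, and $\lambda>0$. We write
\begin{equation}
a=\frac{\lambda}{16\pi^2},\qquad k=\frac{n+2}{3}\,\frac{\lambda_S}{16\pi^2},\qquad L=\ln2 ,
\end{equation}
and count $k$ as $O(a^2)$, which is the size generated by running.

The tree-level rates are $\sigma v=\lambda^2/(16\pi M_S^2)$ and $\sigma_{\rm SI}=\lambda^2f_N^2m_N^4/(4\pi m_h^4M_S^2)$, where $f_N$ is the Higgs--nucleon form factor. Let $\lambda_A$ and $\lambda_N$ be the values of $\lambda$ for which these formulas give the corrected rates. Below the scale $M_S$ the singlet is a static source for $H^\dagger H$. Its strength $\lambda_D$ at $\mu=M_S$ is the on-shell $SS\phi\phi$ amplitude at zero Higgs momentum. Then
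\begin{equation}\label{fact}
\lambda_A^2=\rho\,K\,\lambda_D^2,\qquad \lambda_N=\zeta\,\lambda_D/\eta ,
\end{equation}
where the four factors are:
\begin{itemize}
\item \textbf{Portal factor $K$:} Contains the corrections from $\lambda$ and $\lambda_S$ to the inclusive annihilation rate, relative to $\lambda_D^2$.
\item \textbf{Final state factor $\rho$:} Contains the gauge, top Yukawa and Higgs quartic corrections to annihilation.
\item \textbf{Running factor $\eta$:} Evolves the source from $M_S$ to the weak scale.
\item \textbf{Weak scale factor $\zeta$:} Corrects the response of the Higgs vacuum to the source.
\end{itemize}
Ref.~\cite{EH} gives the terms of $K$ that are linear in the couplings, and has $\rho=\eta=\zeta=1$.

\section{Portal Corrections}

In this section we set $M_S=\mu=1$, take the $\phi_b$ to be massless, and switch off the SM couplings. We need the $SS\to\phi\phi$ amplitude at the annihilation point A ($s=4$, $t=u=-1$) and at the scattering point D ($s=0$, $t=u=1$). The renormalized one-loop bubbles are
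\begin{equation}
B_{\phi\phi}(s)=2-\ln(-s),\qquad
B_{SS}(s)=-\int_0^1\!dx\,\ln[1-x(1-x)s],\qquad
B_{S\phi}(t)=2-d(t),
\end{equation}
with $d(t)=(1-1/t)\ln(1-t)$, so that $d(1)=0$ and $d(-1)=2L$.

For a general quartic tensor, the two-loop vertex consists of three double bubbles with weight $\frac14\lambda_{ijmn}\lambda_{mnpq}\lambda_{pqkl}$ and six ``wine glass'' graphs with weight $\frac12\lambda_{ijmn}\lambda_{kmpq}\lambda_{lnpq}$ \cite{Kleinert}. Tadpole insertions are removed by mass renormalization. Contracting the indices gives the one-particle irreducible vertex
\begin{align}\label{vertex}
\frac{\Gamma}{\lambda}={}&1-a\,[B_{S\phi}(t)+B_{S\phi}(u)]-\frac k2B_{SS}(s)
+a^2\Big[B_{S\phi}(t)^2+B_{S\phi}(u)^2+nB_{\phi\phi}(s)B_{SS}(s)\nonumber\\
&+\frac n2W_1(s)+2W_2(s)+2W_3(t)+2W_3(u)\Big].
\end{align}
With Euclidean momenta $p_i^2=-1$ and $q_i^2=0$, and overall divergences subtracted,
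\begin{gather}
W_1=\int\!\frac{d^4l}{\pi^2}\frac{B_{SS}(-l^2)}{(l+q_1)^2(l-q_2)^2},\qquad
W_2=\int\!\frac{d^4l}{\pi^2}\frac{B_{\phi\phi}(-l^2)}{[(l+p_1)^2+1][(l-p_2)^2+1]},\nonumber\\
W_3=\int\!\frac{d^4l}{\pi^2}\frac{B_{S\phi}(-l^2)}{(l-p_1)^2[(l-q_1)^2+1]}.
\end{gather}
Point D is infrared finite because $B_{SS}(0)=0$. The weights can be checked against the two-loop $\beta$ function, which is $-2$ times the total wine glass weight plus the anomalous dimensions of the four legs. Its $a^3$ coefficient is $-2(n/2+6)+(n+4)/2$. This equals $-21/2$ for $n=1$ and $-11$ for $n=2$, as in \cite{EH}. Wave function factors and overall divergences cancel in $\Gamma_A/\Gamma_D$, so for $K$ we need only finite differences $\Delta W_i$ between the two points.

For $W_1$ we insert $B_{SS}(-l^2)=\int_4^\infty d\sigma\sqrt{1-4/\sigma}\,[(\sigma+l^2)^{-1}-\sigma^{-1}]$. The triangle with exchanged squared mass $\sigma$ equals $-[\ln(1+z)\ln(-z)+\Li_2(-z)]/s$, where $z=s/\sigma$. Subtracting the limit $s\to0$ and expanding in $z$ gives
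\begin{align}
{\rm Re}\,\Delta W_1&=\int_0^1\frac{dz}{z}\sqrt{1-z}\,\sum_{j\ge1}(-z)^j\Big[\frac1{(j+1)^2}-\frac{\ln z}{j+1}\Big]\nonumber\\
&=-0.5935+0.0901-0.0273+0.0113-0.0056+0.0031-\dots=-0.523 ,
\end{align}
where each term is an Euler beta function or its derivative.

For $W_2$ a Feynman parameter $x$ combines the denominators into $(l^2+2l\cdot P)^2$, with $-P^2=1-x(1-x)s$. We write $B_{\phi\phi}(-l^2)=(2+\partial_\nu)(l^2)^{-\nu}$ at $\nu=0$ and use the on-shell integral \cite{Smirnov}
\begin{equation}\label{onshell}
\int\!\frac{d^4l}{\pi^2}\frac{(l^2)^{-\nu}}{(l^2+2l\cdot P)^2}=(-P^2)^{-\nu}\,\frac{\Gamma(\nu)\Gamma(2-2\nu)}{\Gamma(2-\nu)} .
\end{equation}
This gives $W_2(s)-W_2(0)=\int_0^1dx\,(\frac12\ell^2-\ell)$ with $\ell=\ln(-P^2)$. At threshold $\ell=\ln(1-2x)^2$ and the integral is 6. Just above threshold, with $\beta=\sqrt{1-4/s}$, it is $6-i\pi\beta[2\ln(-2i\beta)-3]+O(\beta^2)$. We keep the terms linear in the velocity, here and in $B_{SS}=2+i\pi\beta+O(\beta^2)$:
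\begin{equation}
{\rm Re}\,\Delta W_2=6-\pi^2\beta,\qquad {\rm Re}\,(B_{\phi\phi}B_{SS})=4(1-L)-\pi^2\beta .
\end{equation}

For the last integral we write $W_3=2B_{S\phi}+\widehat W$, where $\widehat W$ has $-d$ in place of the inner bubble. A spectral representation again reduces this to triangles, now with $\sigma\ge1$. Their Feynman denominator is linear in $t$ and positive for $t<1$. The only singularity is therefore the cut $t\ge1$, on which a triangle has imaginary part $\pi(t-1)^{-1}\int_{2-t}^{1/t}du/(\sigma-u)$. The once-subtracted dispersion relation gives
\begin{equation}
w\equiv\widehat W(-1)-\widehat W(1)=\int_1^\infty\!\frac{2\,dt}{(t-1)^2(t+1)}\int_{2-t}^{1/t}\!du\,d(u).
\end{equation}
Doing the $t$ integral first and setting $y=1-u$, we find $w=w_1+w_2$ with
\begin{align}
w_1&=\int_0^\infty\!\frac{dy\,\ln y}{y-1}\Big[1-\frac y2\ln\frac{y+2}{y}\Big]
=\frac14\int_0^2\!db\,\frac{b\,(\pi^2+\ln^2b)}{1+b}\nonumber\\
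&=\tfrac14\big[\pi^2(2-\ln3)+2(L^2-2L+2)-L^2\ln3-2L\,\Li_2(-2)+2\,\Li_3(-2)\big]=2.3030,\\
w_2&=\int_0^1\!\frac{dy\,\ln y}{1-y}\Big[1-y-\frac y2\ln\frac{2-y}{y}\Big]
=\frac{21}{16}\zeta_3-1-\frac{\pi^2}{12}+\frac{L^2}{2}-L=-0.6977 .
\end{align}
In $w_1$ we wrote the bracket as $\frac12\int_0^2b\,db/(y+b)$ before integrating over $y$. Thus $w=1.6053$.

We now expand in $a_D=\lambda_D/16\pi^2=a-4a^2+\dots$. The change of variable cancels the $2B_{S\phi}$ part of $W_3$, and Eq.~\eqref{vertex} becomes
\begin{equation}\label{ratio}
\frac{\Gamma_A}{\Gamma_D}=1+4La_D-k+a_D^2\Big[8L^2+4w+\frac n2\Delta W_1+2\Delta W_2+nB_{\phi\phi}B_{SS}\Big].
\end{equation}

The inclusive rate at this order also contains $SS\to4\phi$, through singlet exchange. At threshold its amplitude is $\lambda^2\delta_{ab}\delta_{cd}/(1-x_1)$ plus the other two pairings. Here $x_1=(s_{12}+s_{34})/4$, and likewise for $x_2$ and $x_3$, so that $x_1+x_2+x_3=1$. The squared amplitude, summed over components and averaged over phase space, is $\lambda^4(48D+24E)$, where
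\begin{equation}
D=\langle(1-x_1)^{-2}\rangle,\qquad E=\langle(1-x_1)^{-1}(1-x_2)^{-1}\rangle .
\end{equation}
The four-body phase space volume is $\frac43(16\pi^2)^{-2}$ times the two-body one. With the symmetry factors $1/4!$ and $1/2!$, the ratio of rates is $a_D^2(4D+2E)/3$.

To find $D$, let $y$ and $z$ be the two light-cone momentum fractions of the pair $(12)$. Their density on the unit square is $6(y-z)^2$, and $1-x_1=y+z-2yz$. Set $2y-1=\tanh r_1$ and $2z-1=\tanh r_2$. Then $(y-z)/(1-x_1)=\tanh r$ with $r=r_1-r_2$, and the measure $dy\,dz$ gives $r$ the density $(r\coth r-1)/\sinh^2r$. Hence
\begin{equation}
D=12\int_0^\infty\!dr\,\frac{r\coth r-1}{\cosh^2r}=\frac{3\pi^2}{2}-12=2.804 .
\end{equation}
Since $\langle x_i\rangle=1/3$, the Jensen and Cauchy--Schwarz inequalities give $9/4\le E\le D$. This fixes $(4D+2E)/3=5.4\pm0.2$, which is all the accuracy we need.

Squaring Eq.~\eqref{ratio} and adding the four-body rate, we obtain the NNLO result
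\begin{gather}
K=1+8L\,a_D-2k+c\,a_D^2,\label{K}\\
\begin{aligned}
c&=32L^2+8w+24+\frac{4D+2E}{3}+n\,[8(1-L)+{\rm Re}\,\Delta W_1]-2(n+2)\pi^2\beta\\
&=57.6+1.93\,n-2(n+2)\pi^2\beta\pm0.2 .
\end{aligned}
\end{gather}
The linear terms are $0.035\lambda_D-0.013\lambda_S$ for $n=1$, to be compared with $0.035\lambda_D-0.012\lambda_S$ in \cite{EH}. The relic density involves $\int_{x_f}^\infty\langle\sigma v\rangle\,dx/x^2$, where $x=M_S/T$ and freeze-out occurs at $x_f\simeq27$. As $\langle\beta\rangle=2/\sqrt{\pi x}$, the effective velocity is $4/(3\sqrt{\pi x_f})=0.145$. This gives $c=51.0$ for $n=1$ and $c=50.1$ for $n=2$.

To convert to the $\MSb$ coupling we also need the $W_i$ at point D. With a cutoff $\Lambda$ on $l$,
\begin{align}
W_1(0)&=\int_0^1\!dx\,\Li_2[-x(1-x)\Lambda^2],\nonumber\\
W_3(1)&=2(\ln\Lambda^2+1)-\int_1^\infty\!\frac{d\sigma}{\sigma}\Big[\ln\Big(1+\frac{\Lambda^2}{\sigma}\Big)+1+(\sigma-1)\ln\Big(1-\frac1\sigma\Big)\Big],
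\end{align}
and $W_2(0)$ follows from Eq.~\eqref{onshell} by removing the tail $\Lambda^{-2\nu}/\nu$. Each of $W_1,W_2,W_3$ tends to $-\frac12\ln^2\Lambda^2+2\ln\Lambda^2$ plus a constant. The constants are $-4$, $\pi^2/3-3$ and $3-\pi^2/3$.

The $\MSb$ values differ from these by a common shift, which we fix using $W_2$. In $4-2\epsilon$ dimensions, with a factor $e^{\gamma_E\epsilon}$ per loop understood, $W_2(0)$ is the finite part of
\begin{equation}
\frac{\Gamma(\epsilon)\Gamma(1-\epsilon)^2\Gamma(2\epsilon)\Gamma(2-4\epsilon)}{\Gamma(2-2\epsilon)\Gamma(2-3\epsilon)}-\frac{\Gamma(\epsilon)}{\epsilon},
\end{equation}
namely $\pi^2/3-1/2$. The shift is therefore $5/2$. The on-shell slopes of the $S$ and $\phi$ sunset self-energies are
\begin{align}
\frac{\Gamma(1-\epsilon)^2\Gamma(1+\epsilon)\Gamma(2\epsilon)\Gamma(2-4\epsilon)}{\Gamma(2-2\epsilon)\Gamma(3-3\epsilon)}&=\frac1{4\epsilon}+\frac58,\nonumber\\
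\frac{\Gamma(1+\epsilon)^2}{2\epsilon(2-\epsilon)(1-\epsilon)(1+2\epsilon)}&=\frac1{4\epsilon}-\frac18,
\end{align}
with weights $2a^2$ and $na^2/2$. The residues are then $1-5a^2/4$ and $1+na^2/16$. Multiplying $\Gamma_D$ by both gives
\begin{equation}\label{match}
a_D=a\,(1-4a+c_Da^2),\qquad c_D=\frac{111}{4}-\frac{2\pi^2}{3}-\frac{11n}{16}.
\end{equation}

We can now write $K$ in the three schemes of \cite{EH}. Eq.~\eqref{K} is their direct detection scheme (D). Their freeze-out scheme (A) expands in $a_A=a_D\sqrt K$, and the $\MSb$ scheme expands both rates in $a$:
\begin{align}
K^{-1}&=1-8L\,a_A+2k-(c-96L^2)\,a_A^2,\label{KA}\\
K&=\frac{1-8(1-L)a-2k+(16+2c_D+c-96L)\,a^2}{1-8a+(16+2c_D)\,a^2}.\label{KMS}
\end{align}

\section{Standard Model Corrections}

The source $\lambda_D$ acts on the SM as a shift of the Higgs mass parameter $m_H^2$, and further portal insertions below $M_S$ are suppressed by $1/M_S$. It therefore runs as $m_H^2$ does. With $\lambda_H$ the coefficient of $(H^\dagger H)^2$,
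\begin{equation}
\ln\eta=\int_{M_t}^{M_S}\frac{d\mu}{\mu}\,\frac{\gamma}{16\pi^2},\qquad
\gamma=12\lambda_H+6y_t^2-\tfrac92g_2^2-\tfrac32g_Y^2 .
\end{equation}
The running of the portal coupling is well known (see \textit{e.g.}~\cite{GAMBIT18}), and its role in separating annihilation from direct detection was stressed for a coannihilation model in \cite{BV}. Table~\ref{running} lists the SM couplings. Simpson's rule gives $\ln\eta=0.098$ at 17.2 TeV. Continuing from there, $\eta=1.106$ at 20 TeV and $1.112$ at 30 TeV.

\begin{table}[ht]
\centering
\begin{tabular}{ccccccc}
\hline
$\mu$ & $y_t^2$ & $\lambda_H$ & $g_2^2$ & $g_Y^2$ & $g_3^2$ & $\gamma$\\
\hline
173.3 GeV & 0.878 & 0.126 & 0.420 & 0.128 & 1.361 & 4.70\\
1.73 TeV & 0.712 & 0.087 & 0.404 & 0.132 & 1.065 & 3.30\\
17.2 TeV & 0.601 & 0.059 & 0.390 & 0.135 & 0.875 & 2.36\\
\hline
\end{tabular}
\caption{\label{running}SM couplings from one-loop evolution of the values at $\mu=M_t$ given in \cite{Buttazzo}.}
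\end{table}

The SM correction to inclusive annihilation is the correction to the spectral function of $H^\dagger H$ (see \textit{e.g.}~\cite{BEL}). It has three standard one-loop parts, which we give in units of $1/16\pi^2$ with $\ell_s=\ln(s/\mu^2)$.

Higgs rescattering multiplies the amplitude by $1-6\lambda_HB_{\phi\phi}/16\pi^2$, and so contributes $-12\lambda_H(2-\ell_s)$ to the rate. The top loop inserts $-3y_t^2(2-\ln l^2/\mu^2)$ on either Higgs line. An insertion of $(l^2)^{-\nu}$ multiplies the spectral function by $s^{-\nu}[1+\nu+O(\nu^2)]$, so the top contributes $-6y_t^2(3-\ell_s)$.

The gauge part is that of scalar QED with $e^2\to(3g_2^2+g_Y^2)/4$. At $\mu^2=s$ the renormalized form factor is $F=(1-\pi^2\epsilon^2/12)\,e^{i\pi\epsilon}(-2/\epsilon^2-1/\epsilon-2)-3/\epsilon$, in units of $e^2$. Real emission is purely eikonal, with weight $4s_{12}/(s_{13}s_{23})$. The virtual and real terms are
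\begin{equation}
2\,{\rm Re}\,F=-\frac4{\epsilon^2}-\frac8\epsilon-4+\frac{7\pi^2}3,\qquad
\frac{4(1-\epsilon)\Gamma(-\epsilon)^2}{\Gamma(2-3\epsilon)}=\frac4{\epsilon^2}+\frac8\epsilon+24-\frac{7\pi^2}3 ,
\end{equation}
and their sum is 20. Restoring the logarithm,
\begin{equation}
16\pi^2(\rho-1)=(3g_2^2+g_Y^2)(5-\tfrac32\ell_s)-6y_t^2(3-\ell_s)-12\lambda_H(2-\ell_s).
\end{equation}
At $\ell_s=\ln4$ this gives $\rho=0.985$ for $M_S=20$ TeV and $0.986$ for 30 TeV.

Finally, the nucleon feels the source through the shift of the Higgs expectation value $v$ \cite{SVZ}, so that $\zeta=-m_h^2\,d\ln v/dm_H^2$. In Landau gauge the one-loop vacuum condition and pole mass are $m_H^2=-\lambda_Hv^2-{\cal T}/16\pi^2$ and $m_h^2=2\lambda_Hv^2+\Delta/16\pi^2$, where \cite{MR}
\begin{align}
{\cal T}&=-6y_t^2A_t+3\lambda_HA_h+\tfrac12\sum_{V=W,Z}g_V^2(3A_V+2m_V^2),\nonumber\\
\frac{\Delta}{m_h^2}&=3y_t^2\Big(\frac4{r_t}-1\Big)B_t-9\lambda_HB_h
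+\sum_{V=W,Z}g_V^2\Big[\Big(1-\frac3{r_V}-\frac{r_V}4\Big)B_V-\frac{A_V}{2m_V^2}+\frac2{r_V}\Big].
\end{align}
Here $g_W^2=g_2^2$ and $g_Z^2=(g_2^2+g_Y^2)/2$. For each particle $X$ we have set $r_X=m_h^2/m_X^2$, $\ell_X=\ln(m_X^2/\mu^2)$, $A_X=m_X^2(\ell_X-1)$, $b_X=B_{SS}(r_X)$ and $B_X=b_X-\ell_X$. Differentiating the vacuum condition gives $16\pi^2(\zeta-1)=(\Delta-v\,\partial_v{\cal T})/m_h^2$, or
\begin{align}
16\pi^2(\zeta-1)={}&3y_t^2\Big[\ell_t+\Big(\frac4{r_t}-1\Big)b_t\Big]+3\lambda_H(\ell_h-3b_h)\nonumber\\
&-\sum_{V=W,Z}g_V^2\Big[\Big(\frac32-\frac{r_V}4\Big)\ell_V-\frac12+\Big(\frac3{r_V}-1+\frac{r_V}4\Big)b_V\Big].
\end{align}
At $\mu=M_t$, with a running top mass of 163 GeV, the $t,h,W,Z$ terms are $1.28-0.46+0.59+0.38$, so $\zeta=1.011$.

As a check, $\partial\rho/\partial\ln\mu=-2\gamma/16\pi^2$ and $\partial\zeta/\partial\ln\mu=-\gamma/16\pi^2$. Both rates are thus independent of the matching scales at this order. The combined SM factor is
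\begin{equation}\label{Z}
Z\equiv\rho\,\eta^2/\zeta^2=1.18\quad(M_S=20\ {\rm TeV}),\qquad Z=1.19\quad(M_S=30\ {\rm TeV}).
\end{equation}

\section{Scalar Singlet DM}

As in \cite{Cornell}, we allow the singlet to make up a fraction $f\le1$ of the DM and rescale its local density by $f$. Our only experimental input is the point $(M_0,\lambda_0)$ at which the LO relic density curve meets the 90\% C.L.\ LZ limit. Table I of \cite{EH} gives $(31\ {\rm TeV},9.9)$ for the real singlet and $(64\ {\rm TeV},29)$ for the complex one, using $f_N=0.308$ and the standard halo model.

The abundance scales as $x_f/\sigma v$, with $x_f=\ln(M_S\,\sigma v)+{\rm const}$, and the limit on $\sigma_{\rm SI}$ scales as $M_S$. The abundance, and the ratio $R$ of the predicted signal to the LZ limit, are therefore
\begin{equation}\label{R}
f=\xi\,\frac{\lambda_0^2M_S^2}{\lambda_A^2M_0^2},\qquad
R=f\,\frac{\lambda_N^2M_0^3}{\lambda_0^2M_S^3}=\frac{\xi\,M_0}{Z\,K\,M_S},\qquad
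\xi=1+\frac1{x_f}\ln\frac{M_S}{fM_0},
\end{equation}
where we used Eq.~\eqref{fact}. A point is allowed if $f\le1$ and $R\le1$.

Since $K$ grows as $\lambda_S$ decreases, we also need the smallest admissible $\lambda_S$. At this order it is negative. Including the Higgs loop \cite{CW}, the potential along the singlet direction is
\begin{equation}
V=\frac{M_S^4\,y^2}{16\pi^2}\Big[\frac1{ay}+\frac{k}{2(n+2)a^2}+\ln y-\frac32\Big],\qquad y=\frac{\lambda S^2}{2M_S^2}.
\end{equation}
The bracket is smallest at $y=1/a$, so the absence of a deeper vacuum requires
\begin{equation}\label{kmin}
k\ge k_{\min}=-2(n+2)\,a^2\Big(\ln\frac1a-\frac12\Big).
\end{equation}
Near the bound on the real singlet this is $\lambda_S\gtrsim-4$. We do not consider metastable vacua.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
 & Scheme D & Scheme A & $\MSb$\\
\hline
NLO, Ref.~\cite{EH} & 24 & 23 & 22\\
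NLO, Eq.~\eqref{R} with $Z=1$ & 24.7 (1.25) & 22.8 (1.34) & 21.7 (1.41)\\
NLO + SM & 21.3 (1.22) & 20.1 (1.29) & 19.3 (1.34)\\
NNLO + SM & \textbf{20.4} (1.27) & \textbf{19.9} (1.30) & \textbf{20.4} (1.27)\\
NNLO + SM, $k=k_{\min}$ & 19.9 (1.30) & 19.0 (1.37) & 19.7 (1.32)\\
\hline
\end{tabular}
\caption{\label{bounds}Lower bound on the real singlet mass in TeV for $f=1$, with $K$ in parentheses. We take $\lambda_S(M_S)=0$ except in the last row, where Eq.~\eqref{kmin} is evaluated with the coupling of each scheme.}
\end{table}

Table~\ref{bounds} shows the solutions of $f=R=1$, each of which can be verified by substitution. For example, at $M_S=20.4$ TeV in scheme D we have $\lambda_N=5.28$, $a_D=0.0366$, $K=1+0.203+0.068$, $Z=1.178$ and $\xi=0.985$, so that $R=1.00$. With the new corrections removed, we recover the bounds of \cite{EH} to 3\%. The SM corrections lower each bound by more than 2 TeV, and the NNLO terms then bring the three schemes together:
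\begin{equation}\label{main}
M_S>20.2\pm0.3\ {\rm TeV}\qquad(f=1,\ \lambda_S=0),
\end{equation}
where the error is the scheme spread. The corresponding $\MSb$ coupling is $\lambda=6.6$. Masses between this value and 22--24 TeV, which are excluded at NLO, are in fact allowed. The rounded figure of 20 TeV in \cite{EH} thus has no safety margin: it is the bound itself. A positive $\lambda_S$ raises the bound, and vacuum stability does not let it fall below 19 TeV.

The upper edge of the window depends on a convention for perturbativity. Ref.~\cite{EH} requires the two-loop term of the portal $\beta$ function to be below 25\% of the one-loop term, which gives $\lambda<15$. The same requirement is stronger when applied to the Higgs quartic. The bubble and wine glass weights for four Higgs legs give
\begin{equation}
16\pi^2\,\frac{d\lambda_H}{d\ln\mu}=\frac n2\lambda^2\,(1-4a)+\dots,
\end{equation}
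where the omitted terms involve SM couplings. The criterion then reads $\lambda\le\pi^2$. Our NNLO result supports this choice. At $\lambda=\pi^2$, where $a_D=0.052$ and $a_A=0.062$, Eqs.~\eqref{K}, \eqref{KA} and \eqref{KMS} give $K=1.43$, $1.57$ and $1.40$. At $\lambda=15$ they range from 1.5 to 2.5.

For $\lambda=\pi^2$ and $\lambda_S=0$ we have $\lambda_A=9.7$--$9.8$, so $f\le1$ requires $M_S\lesssim31$ TeV. The signal is weakest at this corner of the window, where $1/R=1.6$--$1.9$. A gain in sensitivity by that factor would therefore cover the window for every $f$. If couplings up to $\lambda=15$ are admitted, the window extends to about 50 TeV and the factor is 3--5, with the range reflecting the poor convergence. Because $K$ increases with $\lambda$, a subdominant singlet can be somewhat lighter than Eq.~\eqref{main}: for $\lambda=\pi^2$ the bound is 17--19 TeV, at $f\simeq0.3$--$0.4$.

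For the complex singlet with $\lambda_S=0$, the corresponding corner lies at $M_S=22$ TeV, where $R=1.5$--$1.7$. It is thus excluded at high mass for all $\lambda\le\pi^2$ and all $f$, which confirms the conclusion of \cite{EH} at NNLO.

The scheme spread is an estimate of the missing orders and not a strict error bound. We have omitted three-loop portal terms, mixed portal--SM terms without a large logarithm, two-loop SM running, electroweak corrections to $f_N$, and corrections of order $m_h/M_S$ or $\beta^2$ to the loop terms. Like \cite{EH}, we neglect thermal and Sommerfeld effects. Hadronic and halo uncertainties enter only through $(M_0,\lambda_0)$, and they now exceed the perturbative one: a 6\% change in $f_N$ changes $M_0$ by 12\%. Any revised input or new limit can be inserted directly into Eq.~\eqref{R}.

\section{Conclusions}

We have calculated the ratio of the annihilation and direct detection rates of heavy scalar singlet DM at NNLO in the portal coupling, together with the SM corrections. The lower bound on the real singlet mass moves from 22--24 TeV to 19.9--20.4 TeV, and its scheme dependence shrinks by a factor of four or more. With perturbative running required of the Higgs quartic, the high mass region extends only to about 31 TeV and lies within a factor of about two of the present LZ limit. Eqs.~\eqref{fact}, \eqref{K} and \eqref{Z} can be used in future global fits as a rescaling of the tree-level rates. The Higgs resonance region is not affected by these results.

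\end{document}
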